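\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4-2}
\usepackage{amsthm,bbm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\SEP}{\mathsf{SEP}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Exact and approximate locality for any number of indistinguishable particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A definition of entanglement is compatible with locality if its separable pure states show no correlations between two non-trivial sets of operators. Johann and Marzolino proved that three definitions fail this test for two bosons in two or four modes. For two of them, they assumed that the operators preserve separability. We remove these restrictions. For any mixture of bosons and fermions, with any particle numbers and any number of modes, two bounded operators are uncorrelated in all products of condensates and Slater determinants if and only if they act on different species. We then ask whether locality can hold approximately. For $N$ fermions, the unavoidable correlation in Slater determinants is $(3+2\sqrt2)^{-N}$ up to absolute constants, for any number of modes from $2N$ on. We obtain mode-independent lower bounds for the other definitions too, with one exception: bosonic condensates in infinitely many modes are arbitrarily close to product states of a suitable tensor product structure, although no exact structure exists.
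\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a correlation between parts of a system, so its meaning depends on what the parts are. For distinguishable particles they are tensor factors, and a pure state is separable exactly when operators on different factors are uncorrelated in it~\cite{Werner}. More generally, subsystems can be specified by their observables~\cite{Zanardi}.

Identical particles have no individual observables, and several inequivalent definitions of their entanglement remain in use~\cite{review,Piccolini,Cespedes}. Each one selects a set $\SEP$ of separable pure states. It describes correlations between subsystems only if there are two sets of operators, $\mathcal A$ and $\mathcal B$, neither made of multiples of the identity alone, such that
\begin{equation}\label{fact}
\ev{AB}_\Psi=\ev{A}_\Psi\ev{B}_\Psi\qquad\text{for all }A\in\mathcal A,\ B\in\mathcal B,\ \Psi\in\SEP .
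\end{equation}
Here $\ev{A}_\Psi=\langle\Psi|A|\Psi\rangle$, and states are normalised.

Benatti, Floreanini, Franchini and Marzolino showed that three definitions violate \eqref{fact} for symmetrised single-particle operators~\cite{review}. That choice of operators has been questioned~\cite{Benavoli}, which makes results independent of it desirable. The closest one is due to Johann and Marzolino~\cite{JM}, whose names entanglement-I, -II and -III we adopt. They excluded \eqref{fact} for entanglement-I and -II in the case of two bosons in two modes, with operators that map $\SEP$ into itself. For entanglement-III they treated arbitrary operators on two bosons in four modes. We know of no extension to general systems and of no quantitative version.

Our first result, Theorem~\ref{thm:exact}, lists all solutions of \eqref{fact} for arbitrary mixtures of bosons and fermions. The three no-go theorems of Ref.~\cite{JM} are special cases.

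An exact no-go theorem still allows \eqref{fact} to hold to any desired accuracy. To decide whether this happens, we define
\begin{equation}\label{eps}
\varepsilon(A,B,C)=\sup_{\Psi\in\SEP}\big|\ev{C}_\Psi-\ev{A}_\Psi\ev{B}_\Psi\big|,
\qquad
\osc(A)=\sup_{\Psi,\Psi'\in\SEP}\big|\ev{A}_\Psi-\ev{A}_{\Psi'}\big| .
\end{equation}
The oscillation $\osc(A)$ measures how well $A$ tells separable states apart. The \emph{locality gap} $\kappa(\SEP)$ is the largest constant such that
\begin{equation}\label{gap}
\varepsilon(A,B,C)\geqslant\kappa(\SEP)\,\osc(A)\osc(B)\qquad\text{for all bounded }A,B,C .
\end{equation}
For $C=AB$ this bounds the violation of \eqref{fact} from below. Other choices of $C$ cover unsharp or sequential measurements with two outputs: $A$ and $B$ give the means of the outputs, and $C$ gives the mean of their product. Theorems~\ref{thm:approx}--\ref{thm:III} decide for each definition whether the gap is positive, and in three cases determine it up to absolute constants.

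Some of our tools come from elsewhere. Continuing coherent-state expectations off the diagonal is Berezin's method~\cite{Berezin}. Kili\c{c} characterised the operators on spaces of analytic functions whose Berezin symbols factorise against \emph{every} other operator~\cite{Kilic}, whereas we need to treat a single pair. Comparing Fourier degrees in a relative phase is the argument of D'Ariano \emph{et al.} against uncorrelated cloning~\cite{DAriano}. Inequalities for norms of products of polynomials go back to Kneser, Gel'fond and Mahler~\cite{Pritsker}, and we use one by Boyd~\cite{Boyd}.

\section{Results}

The single-particle space $\h$ is a separable Hilbert space of dimension at least two, possibly infinite. The space $\HH_N(\h)$ of $N\geqslant1$ particles is the symmetric or antisymmetric subspace of $\h^{\otimes N}$, and for fermions we assume $\dim\h>N$. We write $\mathsf S$ for the symmetrisation projector, $\mathfrak a_y^\dag$ for the creation operator of the mode $y$, and $n_y=\mathfrak a_y^\dag\mathfrak a_y$. Operators are bounded, but they need not be Hermitian, commute or preserve separability. A \emph{plane} is a two-dimensional complex subspace.

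\subsection{Entanglement-I}

\begin{definition}[Entanglement-I~\cite{Paskauskas,Eckert,Morris}]
The separable-I states of $N$ bosons are the condensates,
\begin{equation}
\SEP_{\mathsf I}=\big\{\psi^{\otimes N}:\ \psi\in\h,\ \|\psi\|=1\big\}.
\end{equation}
\end{definition}

We treat a more general system at once. Consider finitely many species $s$, each bosonic or fermionic, with total space $\bigotimes_s\HH_{N_s}(\h_s)$. The set $\MF$ of \emph{mean-field states} consists of the tensor products of one condensate for each bosonic species and one Slater determinant for each fermionic species. An operator is \emph{trivial on $s$} if it is the identity on that species tensored with an operator on the others.

Two Slater determinants are \emph{neighbours} if they have the form
\begin{equation}\label{neigh}
X=w_1\wedge\dots\wedge w_{N-1}\wedge u,\qquad Y=w_1\wedge\dots\wedge w_{N-1}\wedge v,
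\end{equation}
with $(w_1,\dots,w_{N-1},u,v)$ orthonormal. Their \emph{core} is the span of the $w_i$. Every state in the plane of $X$ and $Y$ is a Slater determinant, and every orthonormal basis of this plane is a pair of neighbours with the same core.

\begin{theorem}\label{thm:exact}
Two operators satisfy $\ev{AB}_\Psi=\ev{A}_\Psi\ev{B}_\Psi$ for all $\Psi\in\MF$ if and only if, for each species, at least one of them is trivial on that species.
\end{theorem}

\begin{proof}
Sufficiency is clear, and so is necessity if $A=0$ or $B=0$. We prove the following stronger claim by induction on the number of species, using Lemmas~\ref{lem:analytic} and~\ref{lem:plane} below.

\emph{Claim.} If $A,B\neq0$, $\omega\in[0,1]$ and
\begin{equation}\label{omega}
\omega\ev{AB}_\Psi=\ev{A}_\Psi\ev{B}_\Psi\qquad\text{for all }\Psi\in\MF,
\end{equation}
then $\omega=1$, and on each species $A$ or $B$ is trivial.

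With no species, $A$ and $B$ are non-zero numbers, so $\omega=1$. For the inductive step, pick any species $s$ and write the total space as $\HH_N(\h)\otimes\mathcal R$. Let $\chi$ range over the mean-field states of the remaining species.

\emph{Fermionic species.} For neighbours $X,Y$, Lemma~\ref{lem:plane}(i) with $C=\omega AB$ gives
\begin{equation}
\langle X\otimes\chi|A|Y\otimes\chi\rangle\,\langle X\otimes\chi|B|Y\otimes\chi\rangle=0 .
\end{equation}
By Lemma~\ref{lem:analytic}(ii), one factor vanishes for all $X,Y,\chi$. Suppose it is the first; the other case is treated in the same way. By Lemma~\ref{lem:plane}(ii), $\ev{A}_{X\otimes\chi}$ does not change when one orbital of $X$ is replaced. Any two determinants are connected by such replacements, so $\ev{A}_{X\otimes\chi}=\ev{A'}_\chi$, where $A'=\langle X_0|A|X_0\rangle$ acts on $\mathcal R$ and $X_0$ is fixed. Lemma~\ref{lem:analytic}(i) gives $A=\one\otimes A'$. It also gives a determinant $X$ with $B'=\langle X|B|X\rangle\neq0$. Then $\omega\ev{A'B'}_\chi=\ev{A'}_\chi\ev{B'}_\chi$ for all $\chi$, and $\omega=1$ by induction.

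\emph{Bosonic species.} Let $q\in\{0,\dots,N\}$ be the largest number of particles that $B$ can remove from a condensate. Precisely, $q$ is the least integer such that $B(y^{\otimes N}\otimes\xi)$ lies in the subspace $n_y\geqslant N-q$ for all unit vectors $y\in\h$ and all $\xi\in\mathcal R$. Define $p$ in the same way for $A^\dag$.

The map $T_y:\Phi\mapsto\mathsf S(\Phi\otimes y^{\otimes(N-q)})$ on $\HH_q(\h)$ is a constant multiple of $(\mathfrak a_y^\dag)^{N-q}$. It is a bijection onto the subspace $n_y\geqslant N-q$, and $(T_y^\dag T_y)^{-1}$ is a fixed polynomial in $n_y$. Hence
\begin{equation}\label{alphabeta}
B(y^{\otimes N}\otimes\xi)=\mathsf S\big(\beta(y)\xi\otimes y^{\otimes(N-q)}\big),\qquad
A^\dag(x^{\otimes N}\otimes\xi)=\mathsf S\big(\alpha(x)\xi\otimes x^{\otimes(N-p)}\big),
\end{equation}
with unique bounded maps $\beta(y):\mathcal R\to\HH_q(\h)\otimes\mathcal R$ and $\alpha(x):\mathcal R\to\HH_p(\h)\otimes\mathcal R$. Here $\mathsf S$ acts on the species $s$ only. On the unit sphere of any finite-dimensional subspace, these maps are polynomials in the real coordinates of $y$ and $x$. Define operators on $\mathcal R$ by
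\begin{equation}
A_{xy}=\alpha(x)^\dag\big(|y^{\otimes p}\rangle\otimes\one\big),\qquad
B_{xy}=\big(\langle x^{\otimes q}|\otimes\one\big)\beta(y).
\end{equation}

There is an orthonormal pair $x,y$ with $B_{xy}\neq0$. For $q=0$ this follows from $B\neq0$. For $q\geqslant1$, the vectors $x^{\otimes q}$ with $x\perp y$ have dense span in the subspace $n_y=0$. If all these $B_{xy}$ vanished, every $\beta(y)\xi$ would have $n_y\geqslant1$, against the minimality of $q$. The same argument applies to $A_{xy}$. By Lemma~\ref{lem:analytic}(ii), some orthonormal pair $x_0,y_0$ makes both operators non-zero.

Now take unit vectors $x,y$ with $k=\langle x|y\rangle\neq0$. Write \eqref{omega} homogeneously in the condensate orbital and apply Lemma~\ref{lem:analytic}(i). Together with \eqref{alphabeta}, this gives
\begin{equation}\label{polar}
\omega\,k^N\langle x^{\otimes N}\otimes\chi|AB|y^{\otimes N}\otimes\chi\rangle=k^{2N-p-q}\ev{A_{xy}}_\chi\ev{B_{xy}}_\chi .
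\end{equation}
The matrix element on the left equals
$\langle\alpha(x)\chi\otimes x^{\otimes(N-p)}|\,\mathsf S\,|\beta(y)\chi\otimes y^{\otimes(N-q)}\rangle$.
Expand $\mathsf S$ as an average over permutations. Suppose a permutation places $j$ of the $q$ tensor slots of $\beta$ on the $p$ slots of $\alpha$. Then $N-p-q+j$ slots pair $x$ with $y$, and the term has modulus at most $|k|^{N-p-q+j}\|\alpha(x)\|\|\beta(y)\|$. Each term with $j=0$ equals $k^{N-p-q}\ev{A_{xy}B_{xy}}_\chi$. The fraction of such terms is
\begin{equation}
\lambda=\binom{N-p}{q}\Big/\binom{N}{q},
\end{equation}
which is zero if $p+q>N$. Dividing \eqref{polar} by $k^{2N-p-q}$, we find
\begin{equation}
\omega\lambda\,\ev{A_{xy}B_{xy}}_\chi+O(|k|)=\ev{A_{xy}}_\chi\ev{B_{xy}}_\chi .
\end{equation}
Put $y=y_0$ and $x=x_0\cos t+y_0\sin t$, and let $t\to0$. The non-zero operators $A_{x_0y_0}$ and $B_{x_0y_0}$ then satisfy \eqref{omega} on $\mathcal R$, with $\omega\lambda$ in place of $\omega$. By induction $\omega\lambda=1$. Thus $\omega=\lambda=1$, and $\lambda=1$ forces $p=0$ or $q=0$.

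Suppose $q=0$, so that $B(y^{\otimes N}\otimes\xi)=y^{\otimes N}\otimes\beta(y)\xi$. Any two rays of $\h$ belong to a family of $N+2$ distinct rays $y_i$ in a plane. The vectors $y_i^{\otimes N}$ lie in a space of dimension $N+1$, and any $N+1$ of them are independent, by the Vandermonde determinant. So $\sum_ic_i\,y_i^{\otimes N}=0$ with all $c_i\neq0$. Applying $B$ gives $\sum_{i\geqslant2}c_i\,y_i^{\otimes N}\otimes(\beta(y_i)-\beta(y_1))\xi=0$. Hence $\beta$ is constant and $B$ is trivial on $s$. If $p=0$, the same holds for $A^\dag$, and thus for $A$.

Since $s$ was arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{lem:analytic}
(i) Let $F(x,y)$ be a polynomial in $\bar x$ and $y$ on each finite-dimensional subspace. If $F(x,x)=0$ for all $x$, then $F=0$. In particular, an operator with zero expectation in all mean-field states is zero.

(ii) Let $f$ and $g$ be scalar or operator functions of one orthonormal tuple, of fixed length, for each species. Assume they are polynomial in the real coordinates on finite-dimensional subspaces. If neither vanishes identically, there is a point where both are non-zero.
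\end{lemma}

\begin{proof}
(i) Distinct monomials in $\bar x$ and $x$ are linearly independent functions. For the second statement, let $\Psi(y)$ be the unnormalised mean-field vector built from an arbitrary list $y$ of orbitals. Take $F(x,y)=\langle\Psi(x)|A|\Psi(y)\rangle$, and recall that these vectors have dense span.

(ii) Choose a point where $f\neq0$ and a point where $g\neq0$. There are Hermitian operators $H_s$ of finite rank such that the unitaries $e^{iH_s}$ map the first point to the second. Along the path $e^{itH_s}$, both functions are real-analytic in $t$ and not identically zero, so their zeros are isolated.
\end{proof}

\begin{lemma}\label{lem:plane}
(i) If $|\ev{C}-\ev{A}\ev{B}|\leqslant\varepsilon$ in all states of a plane with orthonormal basis $X,Y$, then $|\langle X|A|Y\rangle\langle X|B|Y\rangle|\leqslant4\varepsilon$.

(ii) For any two states $\Psi,\Psi'$ of a plane, it has an orthonormal basis $X,Y$ with $|\ev{A}_\Psi-\ev{A}_{\Psi'}|\leqslant2|\langle X|A|Y\rangle|$.
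\end{lemma}

\begin{proof}
(i) In the state $(X+e^{i\theta}Y)/\sqrt2$, the coefficient of $e^{2i\theta}$ in $\ev{C}-\ev{A}\ev{B}$ is $-\frac14\langle X|A|Y\rangle\langle X|B|Y\rangle$. A Fourier coefficient is bounded by the supremum of the function.

(ii) The operator $|\Psi\rangle\langle\Psi|-|\Psi'\rangle\langle\Psi'|$ has eigenvalues $\pm r$ on the plane, with $0\leqslant r\leqslant1$. It therefore equals $r(|X\rangle\langle Y|+|Y\rangle\langle X|)$ in a suitable basis. Take the trace with $A$, and exchange $X$ and $Y$ if necessary.
\end{proof}

\begin{corollary}\label{cor}
Consider any number of identical particles in any number of modes. If $\SEP$ contains all condensates (bosons) or all Slater determinants (fermions), then \eqref{fact} forces $\mathcal A\subset\mathbb C\one$ or $\mathcal B\subset\mathbb C\one$.
\end{corollary}

For entanglement-I this obstruction disappears once any error is tolerated.

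\begin{theorem}\label{thm:approx}
Consider $N\geqslant2$ bosons with $\dim\h=\infty$, and let $\tau>0$. There is a unitary $U$ from $\HH_N(\h)$ onto $\h^{\otimes N}$ such that
\begin{equation}\label{U}
\|U\psi^{\otimes N}-\psi^{\otimes N}\|\leqslant\tau\qquad\text{for all unit }\psi\in\h .
\end{equation}
Split the $N$ factors into two non-empty groups. Let $\mathcal A$ and $\mathcal B$ be their full operator algebras, carried to $\HH_N(\h)$ by $U^\dag$. These algebras are each other's commutant, each contains a projector with oscillation at least $1-4\tau$, and
\begin{equation}
\big|\ev{AB}_\Psi-\ev{A}_\Psi\ev{B}_\Psi\big|\leqslant6\tau\|A\|\|B\|\qquad\text{for all }A\in\mathcal A,\ B\in\mathcal B,\ \Psi\in\SEP_{\mathsf I}.
\end{equation}
\end{theorem}

\begin{proof}
Fix an integer $n\geqslant4/\tau^2$ and orthonormal vectors $e_{m,i}\in\h$, with $m\in\mathbb N$ and $1\leqslant i\leqslant n$. Let $E$ be the closed span of the orthonormal symmetric vectors $n^{-1/2}\sum_ie_{m,i}^{\otimes N}$, and let $P_E$ be its projector. Since $N\geqslant2$,
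\begin{equation}
\|P_E\psi^{\otimes N}\|^2=\frac1n\sum_m\Big|\sum_i\langle e_{m,i}|\psi\rangle^N\Big|^2\leqslant\frac1n\Big(\sum_{m,i}|\langle e_{m,i}|\psi\rangle|^2\Big)^2\leqslant\frac1n .
\end{equation}
Let $F$ be the orthogonal complement of $\HH_N(\h)$ in $\h^{\otimes N}$. Both $E$ and $E\oplus F$ have countably infinite dimension. Let $U$ map $E$ unitarily onto $E\oplus F$, and let it be the identity on $\HH_N(\h)\ominus E$. Then $\|U\psi^{\otimes N}-\psi^{\otimes N}\|\leqslant2\|P_E\psi^{\otimes N}\|\leqslant\tau$.

By \eqref{U}, the expectations of an operator $O$ in $U\psi^{\otimes N}$ and in the product vector $\psi^{\otimes N}$ differ by at most $2\tau\|O\|$. The covariance vanishes in the product vector and involves three expectations, which gives the bound. Finally, a rank-one projector on a single factor takes the expectations $0$ and $1$ in product vectors $\psi^{\otimes N}$. Its image therefore has oscillation at least $1-4\tau$.
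\end{proof}

The theorem concerns the factorisation condition only. It does not assert that these operators preserve $\SEP_{\mathsf I}$, or that every product state of the new structure is close to a condensate.

\subsection{Entanglement-II}

\begin{definition}[Entanglement-II~\cite{Ghirardi,Schliemann,Eckert}]
The set $\SEP_{\mathsf{II}}$ consists of the states proportional to $\mathfrak a_{\psi_1}^\dag\cdots\mathfrak a_{\psi_N}^\dag|\mathrm{vac}\rangle$, where any two orbitals $\psi_i$ are either equal or orthogonal. For fermions these are the Slater determinants.
\end{definition}

Corollary~\ref{cor} applies to both statistics. We now show that approximate locality fails as well. Put
\begin{equation}
\gamma=(1+\sqrt2)^2=3+2\sqrt2 .
\end{equation}
A \emph{phase shift} of a Hilbert space is a family of unitaries $R(\theta)=\one+(e^{i\theta}-1)|e\rangle\langle e|$, with $e$ a unit vector.

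\begin{theorem}\label{thm:fermi}
For $N$ fermions, $\kappa(\SEP_{\mathsf{II}})\geqslant2^{-8}\gamma^{-N-2}$. If $\dim\h\geqslant2N$, then also $\kappa(\SEP_{\mathsf{II}})\leqslant2\gamma^{-N}$. The upper bound holds even if \eqref{gap} is required only for commuting Hermitian $A,B$ and $C=AB$.
\end{theorem}

\begin{proof}
The operators giving the upper bound are in Appendix~\ref{app:II}. For the lower bound, write $\varepsilon=\varepsilon(A,B,C)$. We first compare $A$ and $B$ on two different pairs of neighbours, and then sum along chains of neighbours.

Let $X,Y$ and $X',Y'$ be pairs of neighbours whose cores share a subspace of dimension $\ell$. Choose their $(N+1)$-tuples in \eqref{neigh} so that the first $\ell$ vectors agree. By Lemma~\ref{lem:shift} below, a product $R_r(\theta_r^*)\cdots R_1(\theta_1^*)$ of $r\leqslant N+1-\ell$ phase shifts maps the first tuple to the second. Set
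\begin{equation}
U(\theta)=\big(R_r(\theta_r)\cdots R_1(\theta_1)\big)^{\otimes N},\quad
f(\theta)=\langle X|U(\theta)^\dag AU(\theta)|Y\rangle,\quad
g(\theta)=\langle X|U(\theta)^\dag BU(\theta)|Y\rangle .
\end{equation}
By the Pauli principle, $R(\theta)^{\otimes N}=\one+(e^{i\theta}-1)n_e$ on $\HH_N(\h)$. So $f$ and $g$ are trigonometric polynomials of degree at most one in each angle. The vectors $U(\theta)X$ and $U(\theta)Y$ are neighbours, so $|fg|\leqslant4\varepsilon$ by Lemma~\ref{lem:plane}(i). Lemma~\ref{lem:product} below yields
\begin{equation}\label{twopairs}
|\langle X|A|Y\rangle|\,|\langle X'|B|Y'\rangle|=|f(0)|\,|g(\theta^*)|\leqslant4\varepsilon\,\gamma^{N+1-\ell}.
\end{equation}

Identify each determinant with its $N$-dimensional space of orbitals, and take four of them, $V^1,\dots,V^4$. Choose a basis of each. List the basis vectors cyclically: the first of $V^1$, the first of $V^2$, of $V^3$, of $V^4$, then the second of $V^1$, and so on. Let $m_1,\dots,m_N$ be the first $N$ entries and $M$ their span. We may assume that they are linearly independent. Indeed, an arbitrarily small change of the bases achieves this, and the final inequality \eqref{four} is preserved under limits.

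Join each $V^a$ to $M$ by a chain that starts at $V^a_0=V^a$. If $m_i\in V^a_{i-1}$, put $V^a_i=V^a_{i-1}$. Otherwise $V^a_{i-1}\cap M$ is a proper subspace of $V^a_{i-1}$. Choose a hyperplane $W^a_i$ of $V^a_{i-1}$ that contains it, and put $V^a_i=W^a_i+\mathbb Cm_i$. No vector of $M$ is ever lost along the chain. Hence $V^a_N=M$, and $W^a_i$ contains both $V^a\cap M$ and $m_1,\dots,m_{i-1}$. In a non-trivial step, $V^a_{i-1}$ and $V^a_i$ lie in a plane of determinants with core $W^a_i$.

Consider non-trivial steps $i$ and $j$ of two chains $a\neq b$. The space $W^a_i\cap W^b_j$ contains those of $m_1,\dots,m_{j-1}$ that were drawn from $V^a$. It also contains those of $m_1,\dots,m_{i-1}$ that were drawn from $V^b$. Its dimension is therefore at least $\lfloor\frac{i-1}4\rfloor+\lfloor\frac{j-1}4\rfloor$. Lemma~\ref{lem:plane}(ii) and \eqref{twopairs} give
\begin{equation}
\big|\ev{A}_{V^a_i}-\ev{A}_{V^a_{i-1}}\big|\,\big|\ev{B}_{V^b_j}-\ev{B}_{V^b_{j-1}}\big|\leqslant16\,\varepsilon\,\gamma^{N+1-\lfloor(i-1)/4\rfloor-\lfloor(j-1)/4\rfloor},
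\end{equation}
which also holds for trivial steps. Sum over $i$, $j$, $a\in\{1,2\}$ and $b\in\{3,4\}$. Since $\sum_{i\geqslant1}\gamma^{-\lfloor(i-1)/4\rfloor}=4/(1-\gamma^{-1})=2\sqrt\gamma$, the triangle inequality gives
\begin{equation}\label{four}
\big|\ev{A}_{V^1}-\ev{A}_{V^2}\big|\,\big|\ev{B}_{V^3}-\ev{B}_{V^4}\big|\leqslant4\cdot4\gamma\cdot16\,\varepsilon\,\gamma^{N+1}=2^8\gamma^{N+2}\varepsilon .
\end{equation}
Taking the supremum over the four determinants completes the proof.
\end{proof}

\begin{lemma}\label{lem:shift}
If two orthonormal tuples of the same length differ in at most $r$ entries, a product of at most $r$ phase shifts, at suitable angles, maps the first to the second.
\end{lemma}

\begin{proof}
For unit vectors $a\neq b$, let $e=(a-b)/\|a-b\|$. The components of $a$ and $b$ orthogonal to $e$ agree, so $|\langle e|a\rangle|=|\langle e|b\rangle|$. Hence $R(\theta)a=b$ for some $\theta$, and $R(\theta)$ fixes every vector orthogonal to both $a$ and $b$. Correct the entries one at a time in this way. Entries that already agree are not moved.
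\end{proof}

\begin{lemma}\label{lem:product}
Let $\delta=e^{2G/\pi}=1.7916\ldots$, where $G$ is Catalan's constant. Put $\mu_1=\gamma$, and $\mu_n=\delta^{4n}$ for $n\geqslant2$. If $f$ and $g$ are complex trigonometric polynomials of degree at most $d_j\geqslant1$ in the angle $\theta_j$, then
\begin{equation}
\sup|f|\,\sup|g|\leqslant\Big(\prod_j\mu_{d_j}\Big)\sup|fg| .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one angle. For several, start from $|f(\theta)||g(\theta')|$ and make the two arguments agree one coordinate at a time, at the cost of $\mu_{d_j}$ for coordinate $j$.

Boyd proved that $\|P\|\|Q\|\leqslant\delta^{\deg(PQ)}\|PQ\|$ for complex polynomials, in the supremum norm on the unit circle~\cite{Boyd}. Applied to $e^{in\theta}f$ and $e^{in\theta}g$, this gives the constant $\delta^{4n}$.

For degree one, rescale and translate so that $\sup|f|=f(0)=1$ and $\sup|g|=g(\varphi)=1$, with $|\varphi|\leqslant\pi$. Let $m=\sup|fg|\leqslant1$. As $\mathrm{Re}f$ is maximal at zero, $\mathrm{Re}f(\theta)=1-s(1-\cos\theta)$ with $s\geqslant0$. From $|f(\varphi)|\leqslant m$ we get $s(1-\cos\varphi)\leqslant1+m$. Since $1-\cos\varphi\geqslant2(1-\cos\frac\varphi2)$, it follows that $\mathrm{Re}f(\varphi/2)\geqslant(1-m)/2$. By symmetry, $\mathrm{Re}\,g(\varphi/2)\geqslant(1-m)/2$. Thus $m\geqslant(1-m)^2/4$, which means $m\geqslant3-2\sqrt2=1/\gamma$.
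\end{proof}

For bosons, the separable-II states that are not condensates rule out any analogue of Theorem~\ref{thm:approx}.

\begin{theorem}\label{thm:boseII}
For each $N$ there is $c_N>0$, independent of $\h$, such that $\kappa(\SEP_{\mathsf{II}})\geqslant c_N$ for $N$ bosons.
\end{theorem}

\begin{proof}
We first show that $\varepsilon(A,B,C)=0$ forces $A$ or $B$ to be scalar, whatever $C$ is.

Let $\dim\h=2$, so that $\HH_N(\h)$ carries spin $j=N/2$. For a direction $\vec n$, let $f_A(\vec n)$ and $\tilde f_A(\vec n)$ be the expectations of $A$ in the states with $\vec n\cdot\vec J=j$ and $\vec n\cdot\vec J=j-1$. Both states are separable-II. Let $\Delta$ be the Laplacian on the sphere. By rotation covariance, $\Delta f_A$ is the expectation in the first state of
\[
-\sum_i[J_i,[J_i,A]]=2\sum_iJ_iAJ_i-2j(j+1)A .
\]
In that state $\sum_i\ev{J_iAJ_i}=j^2f_A+j\tilde f_A$. Therefore $\tilde f_A=(1+\Delta/N)f_A$. The conditions $f_C=f_Af_B$ and $\tilde f_C=\tilde f_A\tilde f_B$ now give
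\begin{equation}\label{lap}
(1+\Delta/N)(f_Af_B)=\big[(1+\Delta/N)f_A\big]\big[(1+\Delta/N)f_B\big].
\end{equation}
Suppose that the highest spherical harmonics in $f_A$ and $f_B$ have degrees $p,q\geqslant1$. Their product has a non-zero component of degree $p+q$, because the irreducible polynomial $x^2+y^2+z^2$ divides no non-zero harmonic polynomial. This component of \eqref{lap} reads
\begin{equation}
1-\frac{(p+q)(p+q+1)}N=\Big(1-\frac{p(p+1)}N\Big)\Big(1-\frac{q(q+1)}N\Big).
\end{equation}
It simplifies to $-2N=(p+1)(q+1)$, which is impossible. So $f_A$ or $f_B$ is constant.

For general $\h$, compress the operators to the bosons in any plane of $\h$. On the condensates of that plane, $A$ or $B$ has constant expectation. If neither operator were scalar, each would be non-constant on some plane, by Lemma~\ref{lem:analytic}(i). A difference of two condensate expectations, at fixed coordinates in an orthonormal basis of the plane, is a polynomial in that basis. Lemma~\ref{lem:analytic}(ii) would then give one plane on which both are non-constant, a contradiction.

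Next let $\dim\h=d<\infty$. Then $D(A,B)=\min_C\varepsilon(A,B,C)$ is the distance of the function $\ev{A}\ev{B}$ from a finite-dimensional space of functions. It is continuous, absolutely homogeneous in each argument, and unchanged when scalars are added to $A$ or $B$. We have shown that it is positive for non-scalar $A$ and $B$. Since $\osc$ is a norm on operators modulo scalars, compactness gives $D(A,B)\geqslant c_{N,d}\osc(A)\osc(B)$ with $c_{N,d}>0$.

Finally, any four separable-II states occupy at most $4N$ modes in total. Compressing $A$, $B$ and $C$ to these modes proves \eqref{gap} for every $\h$, with $c_N=\min_{2\leqslant d\leqslant4N}c_{N,d}$.
\end{proof}

\subsection{Entanglement-III}

This definition refers to a closed subspace $\KK\subset\h$, for instance the modes of a spatial region. A state is separable if removing one particle from $\KK$ leaves a pure state~\cite{LoFranco}. For $N$ particles we read this as follows: $\sum_k\mathfrak a_{e_k}|\Psi\rangle\langle\Psi|\mathfrak a_{e_k}^\dag$ has rank at most one, where $\{e_k\}$ is an orthonormal basis of $\KK$. Equivalently, $\mathfrak a_e\Psi=0$ for all $e\in\KK$ orthogonal to some unit vector $\sigma\in\KK$.

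\begin{definition}[Entanglement-III]
The set $\SEP_{\mathsf{III}}$ consists of the states that belong to $\HH_\sigma=\HH_N(\mathbb C\sigma\oplus\KK^\perp)$ for some unit vector $\sigma\in\KK$.
\end{definition}

For two bosons with $\dim\KK=\dim\KK^\perp=2$, this is Definition~3 of Ref.~\cite{JM}. Every condensate is separable-III, so Corollary~\ref{cor} applies to bosons for every $N$ and $\KK$. The next theorem gives the gap for both statistics.

\begin{theorem}\label{thm:III}
Assume $\dim\KK\geqslant2$ and $\HH_N(\KK^\perp)\neq\{0\}$. Then
\begin{equation}
\frac1{64\gamma^3}\leqslant\kappa(\SEP_{\mathsf{III}})\leqslant\frac14\quad\text{for fermions},\qquad
\frac{\delta^{-4N}}{64\gamma^2}\leqslant\kappa(\SEP_{\mathsf{III}})\leqslant2\,\delta^{-4N}\quad\text{for bosons}.
\end{equation}
\end{theorem}

\begin{proof}
The upper bounds are proved in Appendix~\ref{app:III}. Let $\varepsilon=\varepsilon(A,B,C)$. Let $\nu(A)$ be the supremum of $|\langle X|A|Y\rangle|$ over orthonormal pairs that lie in a common $\HH_\sigma$. A state $\Omega\in\HH_N(\KK^\perp)$ belongs to every $\HH_\sigma$. By Lemma~\ref{lem:plane}(ii), $|\ev{A}_\Psi-\ev{A}_\Omega|\leqslant2\nu(A)$ for every separable $\Psi$. Hence $\osc(A)\leqslant4\nu(A)$, and likewise for $B$.

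Take orthonormal pairs $X,Y\in\HH_\sigma$ and $X',Y'\in\HH_{\sigma'}$. By Lemma~\ref{lem:shift}, there is a phase shift $R$ along some $e\in\KK$ with $R(\theta_3^*)\sigma=\sigma'$. For every angle, $R(\theta_3)^{\otimes N}=e^{i\theta_3n_e}$ maps $\HH_\sigma$ onto $\HH_{R(\theta_3)\sigma}$. Now apply the same lemma in the Hilbert space $\HH_\sigma$. It gives two phase shifts $R_1,R_2$ of that space such that
\begin{equation}
U(\theta)=e^{i\theta_3n_e}R_2(\theta_2)R_1(\theta_1)
\end{equation}
maps $X,Y$ to $X',Y'$ at some $\theta=\theta^*$.

For every $\theta$, the plane of $U(\theta)X$ and $U(\theta)Y$ consists of separable states. So $f=\langle X|U^\dag AU|Y\rangle$ and $g=\langle X|U^\dag BU|Y\rangle$ obey $|fg|\leqslant4\varepsilon$. They have degree at most one in $\theta_1$ and $\theta_2$. Their degree in $\theta_3$ is at most $n$, where $n=1$ for fermions and $n=N$ for bosons. Lemma~\ref{lem:product} gives $\nu(A)\nu(B)\leqslant4\gamma^2\mu_n\varepsilon$, and thus $\osc(A)\osc(B)\leqslant64\gamma^2\mu_n\varepsilon$. Both lower bounds follow, because $\mu_1=\gamma<\delta^4$.
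\end{proof}

For fermions, \eqref{fact} therefore forces all operators in one of the two sets to have constant expectation on $\SEP_{\mathsf{III}}$. They need not be scalar when $N\geqslant2$, since all separable-III states are orthogonal to the states with two fermions in $\KK$.

\section{Discussion}

Theorem~\ref{thm:exact} shows that the conflict found in Ref.~\cite{JM} does not come from small particle numbers, from few modes, or from the demand that local operators preserve separability. Once all mean-field states count as separable, the only subsystems compatible with \eqref{fact} are groups of entire species. Mode entanglement~\cite{review} escapes this conclusion because it counts most mean-field states as entangled.

The three definitions behave differently when errors are allowed. Under the hypotheses of the respective theorems, the gaps are as follows, where $\asymp$ means equality up to absolute constants.
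\begin{center}
\begin{tabular}{l|c|c}
 & bosons & fermions\\ \hline
entanglement-I & $0$ for $N\geqslant2$ & no separable states for $N\geqslant2$\\
entanglement-II & $\geqslant c_N>0$ & $\asymp(3+2\sqrt2)^{-N}$\\
entanglement-III & $\asymp e^{-8GN/\pi}$ & $\asymp1$
\end{tabular}
\end{center}
At fixed $N$, entanglement-II and -III remain incompatible with locality at finite precision, even for unsharp measurements and infinitely many modes. Entanglement-I in infinitely many modes passes the factorisation test to any precision. This complements the known fact that splitting a condensate between two sets of modes creates no entanglement between the parts once their particle numbers are fixed~\cite{Killoran,Morris}. In Theorem~\ref{thm:approx} the two subsystems factorise the original symmetric space itself, and no post-selection is used.

Three quantitative questions remain open. Our constant $c_N$ comes from compactness and is not explicit. For entanglement-I with $C=AB$ and finitely many modes, we have not determined how the smallest violation depends on the number of modes. For bosonic entanglement-III, our example uses $C=0$, so a better lower bound may hold for $C=AB$.

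\appendix

\section{Entanglement-I: example}

Let $N\geqslant2$ and let $P$ be a rank-one projector on $\h$. Set $A=B=\mathsf S(P\otimes\one^{\otimes(N-1)})\mathsf S$ and $C=\mathsf S(P\otimes P\otimes\one^{\otimes(N-2)})\mathsf S$. These operators describe an unsharp measurement of $P$ on two different, randomly chosen bosons. In a condensate, $\ev{A}=\ev{B}=\langle\psi|P|\psi\rangle$ and $\ev{C}=\ev{A}\ev{B}$. Hence $\kappa(\SEP_{\mathsf I})=0$ for every number of modes. By Theorem~\ref{thm:exact}, no such example has $C=AB$. By Theorem~\ref{thm:approx}, commuting projectors with $C=AB$ come arbitrarily close when $\dim\h=\infty$.

\section{Entanglement-II: example}\label{app:II}

Let $Z=Z^\dag$ act on $\h$, with $Z^2=\one$ and both eigenspaces of dimension at least $N$. On the antisymmetric space put
\begin{equation}
A=(\one+\sqrt2Z)^{\otimes N},\qquad B=(\one-\sqrt2Z)^{\otimes N},\qquad\text{so that}\quad AB=BA=(-1)^N\one .
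\end{equation}
In a Slater determinant with orthonormal orbitals $\psi_i$, one has $\ev{O^{\otimes N}}=\det\big(\langle\psi_i|O|\psi_j\rangle\big)$. Let $z_1,\dots,z_N\in[-1,1]$ be the eigenvalues of the matrix $\langle\psi_i|Z|\psi_j\rangle$. Then
\begin{equation}
\ev{A}=\prod_j(1+\sqrt2z_j),\qquad\ev{B}=\prod_j(1-\sqrt2z_j),\qquad|\ev{A}\ev{B}|=\prod_j|1-2z_j^2|\leqslant1 .
\end{equation}
So $\varepsilon(A,B,AB)\leqslant2$. All values of the $z_j$ occur: take $\psi_j=\cos\vartheta_j\,e_j^++\sin\vartheta_j\,e_j^-$, with orthonormal eigenvectors $e_j^\pm$ of $Z$. Thus $\ev{A}$ and $\ev{B}$ each take the values $0$ and $(1+\sqrt2)^N$. Therefore $\osc(A)\osc(B)\geqslant\gamma^N$, which proves the upper bound in Theorem~\ref{thm:fermi}.

\section{Entanglement-III: examples}\label{app:III}

For fermions take $A=B=C=|\Omega\rangle\langle\Omega|$ with $\Omega\in\HH_N(\KK^\perp)$. Then $\osc(A)=1$ and $\varepsilon=1/4$.

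For bosons we split the zeros of a Chebyshev polynomial between $A$ and $B$, as in the extremal case of Kneser's inequality~\cite{Pritsker}. Let $\varphi_j=(2j-1)\pi/(4N)$ and $t_j=\cos\varphi_j$ for $j=1,\dots,N$, so that $T_{2N}(z)=2^{2N-1}\prod_j(z^2-t_j^2)$. Let $P$ project onto $\KK$, and let $Z=Z^\dag$ satisfy $Z^2=P$ and have both eigenvalues $\pm1$. Define
\begin{equation}
A=\mathsf S\Big(\bigotimes_{j=1}^N2(t_jP+Z)\Big)\mathsf S,\qquad B=\mathsf S\Big(\bigotimes_{j=1}^N2(t_jP-Z)\Big)\mathsf S,\qquad C=0 .
\end{equation}
A state $\Psi\in\HH_\sigma$ has $P^{\otimes N}\Psi=c\,\sigma^{\otimes N}$ with $|c|\leqslant1$. With $z=\langle\sigma|Z|\sigma\rangle\in[-1,1]$,
\begin{equation}
\ev{A}_\Psi=|c|^2\prod_j2(t_j+z),\qquad\ev{B}_\Psi=|c|^2\prod_j2(t_j-z),\qquad|\ev{A}_\Psi\ev{B}_\Psi|\leqslant2|T_{2N}(z)|\leqslant2 .
\end{equation}
Both expectations vanish in $\Omega$, and each reaches $\prod_j(2+2t_j)$ in a suitable condensate. The function $\ln(2+2\cos\varphi)$ is concave on $[0,\pi/2]$, and the $\varphi_j$ are the midpoints of $N$ equal subintervals. Hence
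\begin{equation}
\sum_j\ln(2+2t_j)\geqslant\frac{2N}\pi\int_0^{\pi/2}\ln(2+2\cos\varphi)\,d\varphi=\frac{4GN}\pi .
\end{equation}
So $\osc(A)\osc(B)\geqslant e^{8GN/\pi}=\delta^{4N}$, which proves the bosonic upper bound in Theorem~\ref{thm:III}.

\end{document}
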